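\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,vmargin={3cm,3cm},hmargin={2.5cm,2.5cm}]{geometry}
\usepackage{tikz}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Ph}{\hat{\mathbb{P}}}
\newcommand{\Wh}{\hat{W}}
\newcommand{\Wc}{\mathrm{W}_c}
\newcommand{\qseq}{\mathbf{q}}
\newcommand{\gulp}{\mathsf{g}}
\newcommand{\map}{\mathfrak{m}}
\newcommand{\Map}{\mathfrak{M}}
\newcommand{\face}{\mathsf{f}}
\newcommand{\Core}{\mathsf{Core}}
\newcommand{\algo}[2]{\begin{center}\fbox{\begin{minipage}{0.93\linewidth}\textbf{Algorithm #1:} #2\end{minipage}}\end{center}}

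\begin{document}

\title{\bf A direct approach to the simple peeling of Boltzmann maps\\ and to their percolation thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Budd and Curien showed that critical Boltzmann maps with a long simple boundary converge locally to a map of the half-plane, and they found its site, bond and face percolation thresholds in the dilute phase. We give a short proof of both theorems under the same hypotheses. The ratio limit for the partition functions comes from the Cauchy--Schwarz inequality. A single generating function then shows that the simple peeling transitions have total mass one and gives the law of the number of swallowed edges. No conditioned map, $h$-transform or lazy exploration is needed.
\end{abstract}

\section{Introduction}

Angel's \emph{simple peeling} \cite{Ang03,Ang05} discovers a random planar map one face at a time, in such a way that the unexplored region keeps a simple boundary. For triangulations and quadrangulations the possible steps can be listed, and this led to the percolation thresholds of \cite{Ang03,AC15,Ric15}. Budd and Curien \cite{BC} treated arbitrary face degrees by comparing the simple peeling with Budd's lazy peeling \cite{Bud16}. The purpose of this note is to prove their two main theorems without that comparison, by summing over the simple peeling steps directly.

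\paragraph{Background on Boltzmann maps.}
Maps are planar, bipartite and rooted. The face on the right of the root edge is the \emph{root face}, its degree is the \emph{perimeter}, and the other faces are \emph{inner}. Given non-negative weights $\qseq=(q_k)_{k\geq1}$, let $w(\map)$ be the product of $q_{\deg(\face)/2}$ over the inner faces $\face$ of $\map$. Let $W^{(\ell)}$ be the total weight of the maps of perimeter $2\ell$, where $W^{(0)}=1$ counts the one-vertex map. We assume that these numbers are finite, and write $\PP^{(\ell)}$ for the corresponding probability measures. A \emph{half-plane map} is an infinite, locally finite, one-ended map whose root face is infinite and whose inner faces are finite.

We take three standard facts from the literature. All of them concern maps with a general boundary, and they are also the starting point of \cite{BC}.
\begin{itemize}
\item[(F1)] The ratio $W^{(\ell+1)}/W^{(\ell)}$ has a limit $c\in(0,\infty)$, and
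\[
\nu(k)=q_{k+1}c^{k},\qquad \nu(-k-1)=2W^{(k)}c^{-k-1}\qquad(k\geq0)
\]
defines a probability measure on $\mathbb{Z}$. See \cite{Bud16,Cur23}.
\item[(F2)] Let $Y(r)=r-\sum_{k\geq1}\binom{2k-1}{k}q_kr^k$ and let $R$ be the smallest positive solution of $Y(R)=1$. Then $c=4R$ and $W^{(\ell)}=\binom{2\ell}{\ell}\int_0^R r^\ell\, Y'(r)\,\mathrm{d}r$, see \cite[Section 2.2]{Ric18}. The $\nu$-random walk oscillates if and only if $Y'(R)=0$, see \cite[Proposition 3]{CR20}. In that case $\qseq$ is called \emph{critical}.
\item[(F3)] As $\ell\to\infty$, the law $\PP^{(\ell)}$ converges locally to a law $\PP^{(\infty)}$ on half-plane maps. See \cite[Chapter VI]{Cur23}.
\end{itemize}
Throughout, $\qseq$ is critical. The \emph{gulp} is half the mean number of edges swallowed by a lazy peeling step,\footnote{This is the definition given in words in \cite{BC}, and the one that yields the values tabulated there. The displayed formula for the gulp in the arXiv version of \cite{BC} omits the factor $1/2$. For quadrangulations $\gulp=1/2$, and the thresholds of Theorem~\ref{thm:perco} are $5/9$, $1/3$ and $3/4$.}
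\[
\gulp=\frac12\sum_{k\geq1}(2k-1)\,\nu(-k),
\]
and the \emph{dilute phase} is the case $\gulp<\infty$.

\paragraph{Local limit with a simple boundary.}
A map is \emph{$\partial$-simple} if the contour of its root face visits no vertex twice. The map reduced to one edge is $\partial$-simple. We write $\Wh^{(\ell)}$ and $\Ph^{(\ell)}$ for the analogs of $W^{(\ell)}$ and $\PP^{(\ell)}$ for such maps.

\begin{theorem}[{\cite[Theorem 1]{BC}}]\label{thm:local}
For every critical $\qseq$, the law $\Ph^{(\ell)}$ converges weakly for the local topology, as $\ell\to\infty$, to a law $\Ph^{(\infty)}$ on $\partial$-simple half-plane maps.
\end{theorem}

\paragraph{Percolation thresholds.}
Color the vertices, the edges or the inner faces independently, black with probability $p$ and white otherwise. Two faces are adjacent when they share an edge.

\begin{theorem}[{\cite[Theorem 2]{BC}}]\label{thm:perco}
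Let $\qseq$ be critical with $\gulp<\infty$. Under both $\Ph^{(\infty)}$ and $\PP^{(\infty)}$, the percolation thresholds are almost surely
\[
p_{c,\mathrm{site}}=1-\frac{\big(\sum_{k\geq1}\nu(-k)\big)^2}{2\nu(-1)\,\gulp},\qquad
p_{c,\mathrm{bond}}=1-\frac1{\gulp+1},\qquad
p_{c,\mathrm{face}}=\frac12\Big(1+\frac1{2\gulp+1}\Big),
\]
and in each model there is almost surely no infinite black cluster at the threshold.
\end{theorem}

\paragraph{Method and earlier work.}
The only previous proof we know of is the one in \cite{BC}, which has three difficult parts. The convergence of $\Wh^{(\ell+1)}/\Wh^{(\ell)}$ uses an exploration of the core, the cyclic lemma and a strong ratio limit theorem for a two-dimensional walk. The law $\Ph^{(\infty)}$ is extracted from a version of $\PP^{(\infty)}$ conditioned by a Doob transform. The mean number of swallowed edges is found by computing the bond and face thresholds in two ways.

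We replace the first part by a second moment estimate (Proposition~\ref{prop:ratio}). This adapts Kesten's argument for self-avoiding walks \cite{Kes63}, see also \cite[Section 7.3]{MS93}, and here it needs no pattern theorem. We replace the other two parts by one computation (Proposition~\ref{prop:step}), which is the main point of this note. It also supplies the direct explanation, asked for in \cite{BC}, of the equality between the simple and lazy gulps.

The remaining ideas are borrowed. The core decomposition goes back to \cite{BIPZ78}. Its use to describe a simple peeling step, and the use of Tutte's equation to find the probability of swallowing an edge, appear in \cite[Sections 5 and 6]{BC}. Building a half-plane map from its peeling steps follows \cite{Ang05,AR15}. The site exploration is Richier's \cite{Ric15}, and the bond and face explorations are adapted from Angel and Curien \cite{AC15}. We prove everything we need about them.

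\section{Simple peeling steps}

\subsection{Loops and the core}\label{sec:core}
The \emph{contour} of a map is the walk around its root face, started with the root edge. We picture it running from left to right below the map. A \emph{loop} is a portion of the contour that starts and ends at the same vertex. By planarity, a loop is the contour of a map that is attached to the rest through this vertex only. We say that this map \emph{hangs} from the vertex, and we allow it to be the one-vertex map. Conversely, any map can be hung in any corner of the root face, and the weights multiply.

Follow the contour along the root edge and, at each vertex reached, jump to the last visit of that vertex. This erases the loops and leaves a $\partial$-simple map $\Core(\map)$. The map $\map$ is recovered bijectively by hanging one arbitrary map from each boundary vertex of its core.

\subsection{Patterns}
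Let $\map$ be $\partial$-simple with perimeter $2\ell\geq4$. Let $e$ be a boundary edge and let $\face$ be the inner face along $e$, of degree $2k+2$. To \emph{peel} $e$, delete it and take the core $\map'$ of the resulting map, seen from the boundary edge that was opposite to $e$. We call $\map'$ the \emph{remainder}.

The contour of $\map\setminus e$ consists of the old boundary minus $e$, which is a self-avoiding path, and of the $2k+1$ other sides of $\face$. The self-avoiding path cannot enter a hanging map and come out again. It therefore makes $G_r\geq0$ steps in one hanging map, then follows the boundary of $\map'$, and ends with $G_l\geq0$ steps in another hanging map. The rest of the boundary of $\map'$ is a path $x_0,\dots,x_E$ made of $E\geq1$ sides of $\face$, the \emph{exposed} edges. Let $C_i$ be the map hanging from $x_i$ (Figure~\ref{fig:step}). Nothing hangs from the other vertices of $\map'$, and:
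\begin{itemize}
\item the contour of $C_0$ is a self-avoiding path of $G_l$ steps, followed by $a\geq0$ sides of $\face$;
\item for $0<i<E$, the contour of $C_i$ consists of $n_i\geq0$ sides of $\face$;
\item the contour of $C_E$ consists of $b\geq0$ sides of $\face$, followed by a self-avoiding path of $G_r$ steps.
\end{itemize}
Counting the sides of $\face$ gives
\begin{equation}\label{eq:degree}
2k=a+b+\sum_{0<i<E}(n_i+1).
\end{equation}

\begin{figure}[t]
\centering
\begin{tikzpicture}
\fill[black!8] (-5.5,0) -- (-3,0) -- (-1.8,2.3) -- (2,2.3) -- (3.5,0) -- (6,0) -- (6,3) -- (-5.5,3) -- cycle;
\draw[fill=black!25] (-3,0) .. controls (-2.2,0.9) and (-1,0.9) .. (-0.5,0) -- cycle;
\draw[fill=black!25] (0.5,0) .. controls (1,0.9) and (2.6,0.9) .. (3.5,0) -- cycle;
\draw[fill=black!25] (-1.8,2.3) .. controls (-1.9,0.7) and (0.3,1.7) .. (-1.8,2.3);
\draw[fill=black!25] (2,2.3) .. controls (2.1,0.7) and (-0.1,1.7) .. (2,2.3);
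\draw[thick] (-5.5,0) -- (-0.5,0);
\draw[thick] (0.5,0) -- (6,0);
\draw[thick,dashed] (-0.5,0) -- (0.5,0);
\draw[very thick,blue] (-3,0) -- (-1.8,2.3) -- (2,2.3) -- (3.5,0);
\foreach \u/\v in {-3/0,-1.8/2.3,2/2.3,3.5/0,-0.5/0,0.5/0} \fill (\u,\v) circle (2pt);
\node[below] at (-3,0) {$x_0$};
\node[above] at (-1.8,2.3) {$x_1$};
\node[above] at (2,2.3) {$x_2$};
\node[below] at (3.5,0) {$x_3$};
\node[below] at (0,0) {$e$};
\node[below] at (-1.7,0) {\small $G_l$ edges};
\node[below] at (1.9,0) {\small $G_r$ edges};
\node at (-1.65,0.3) {$C_0$};
\node at (1.85,0.3) {$C_3$};
\node at (-1.3,1.75) {$C_1$};
\node at (1.5,1.75) {$C_2$};
\node at (0.1,1.1) {$\face$};
\node at (4.6,2) {$\map'$};
\end{tikzpicture}
\caption{A peeling step with $E=3$. The maps $C_i$ have general boundaries, except that the two swallowed paths are self-avoiding.}
\label{fig:step}
\end{figure}

A \emph{pattern} is any tuple $\omega=(C_0,\dots,C_E;G_l,G_r)$ of finite maps and integers in which the first $G_l$ contour steps of $C_0$ and the last $G_r$ contour steps of $C_E$ are self-avoiding, and for which the right side of \eqref{eq:degree} is even. We set
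\[
w(\omega)=q_{k+1}\prod_{i=0}^E w(C_i),\qquad \Delta(\omega)=\frac{E-1-G_l-G_r}{2}.
\]
Peeling is reversible. Take a pattern with $G_l,G_r<\ell$ and any $\partial$-simple map $\map'$ of half-perimeter $\ell+\Delta(\omega)$. Its perimeter exceeds $E$. Hang the $C_i$ from its first $E+1$ boundary vertices, and draw $e$ between the free ends of the two self-avoiding paths, closing the face $\face$. The result, denoted by $\omega\oplus\map'$, is $\partial$-simple of perimeter $2\ell$, and peeling $e$ gives back $(\omega,\map')$. Hence, for $G_l,G_r<\ell$,
\begin{equation}\label{eq:finite}
\Ph^{(\ell)}\big(\text{pattern}=\omega,\ \text{remainder}\in\cdot\,\big)
= w(\omega)\,\frac{\Wh^{(\ell+\Delta(\omega))}}{\Wh^{(\ell)}}\;\Ph^{(\ell+\Delta(\omega))}(\,\cdot\,).
\end{equation}
This holds for any prescribed boundary edge $e$, because $\Ph^{(\ell)}$ is invariant under moving the root along the boundary. Peeling and $\oplus$ also make sense for $\partial$-simple half-plane maps, where any sufficiently distant boundary edge plays the role of the opposite edge.

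\section{Ratio limit for simple boundaries}

\subsection{Generating functions}
By (F1), the sum $\Wc=\sum_{\ell\geq0}W^{(\ell)}c^{-\ell}$ is finite. Put
\[
\hat c=c/\Wc^2,\qquad \theta=\Wc/c,\qquad t=c^{-1/2},\qquad y=t\,\Wc=\hat c^{\,-1/2}.
\]
Let $X$ be an even random integer with $\PP(X=2\ell)=W^{(\ell)}c^{-\ell}/\Wc$, and for $s\in[0,1]$ let
\[
F(s)=\EE[s^X],\qquad \sigma=\sigma(s)=\EE[s^{X+1}]=sF(s).
\]
Thus $\Wc F(s)$ counts all maps with a weight $ts$ per contour step. Since $\nu(-\ell-1)=2\theta\,\PP(X=2\ell)$ and $\PP(X=0)=1/\Wc$, we have
\begin{equation}\label{eq:dict}
\sum_{k\geq1}\nu(-k)=2\theta,\qquad \gulp=\theta\,\EE[X+1],\qquad
\frac1{\hat c}=\frac{\theta}{F(0)}=\frac{\big(\sum_{k\geq1}\nu(-k)\big)^2}{2\nu(-1)}.
\end{equation}
Since $Y'(r)\to0$ as $r\uparrow R$, the integral in (F2) is $o(R^\ell/\ell)$. So $\PP(X=n)=o(n^{-3/2})$ and $\PP(X>n)=o(n^{-1/2})$, which gives
\begin{equation}\label{eq:crit}
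\frac{(1-\sigma(s))^2}{1-s}\xrightarrow[s\uparrow1]{}0 .
\end{equation}

\begin{lemma}\label{lem:radius}
We have $\limsup_{\ell\to\infty}(\Wh^{(\ell)})^{1/\ell}=\hat c$.
\end{lemma}

\begin{proof}
Let $\hat F(x)=\Wc^{-1}\sum_{\ell\geq0}\Wh^{(\ell)}(yx)^{2\ell}$, with $\Wh^{(0)}=1$. In the core decomposition, a boundary step of the core and the map hanging at its end together weigh $ts\,\Wc F(s)=y\sigma$. Hence $\hat F(\sigma(s))=F(s)$ on $[0,1]$, and $\hat F$ has radius of convergence at least $1$.

Suppose that the radius is larger. Then $\psi(x)=x/\hat F(x)$ is analytic near $1$ and $\psi(\sigma(s))=s$. If $\psi'(1)=0$ then $1-s=O((1-\sigma)^2)$, contradicting \eqref{eq:crit}. If $\psi'(1)\neq0$, the local inverse of $\psi$ continues $\sigma$ analytically across $s=1$. This contradicts Pringsheim's theorem, because $\sigma$ has non-negative coefficients and has radius of convergence $1$ by (F1).
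\end{proof}

\subsection{Counting ears}

\begin{proposition}\label{prop:ratio}
We have $\Wh^{(\ell+1)}/\Wh^{(\ell)}\to\hat c$ as $\ell\to\infty$.
\end{proposition}

\begin{proof}
As $Y(R)=1$ and $Y'(R)=0$, the function $Y$ is not linear, so $q:=q_\kappa>0$ for some $\kappa\geq2$. A \emph{tile} is a quadrangle with a path of $\kappa-2$ edges hanging inside it from a prescribed corner. It is a face of degree $2\kappa$ and has weight $q$.

Glue two $\partial$-simple maps by their root edges to two opposite sides of a tile, and root the result on a third side. This operation is injective, so $\Wh^{(m+n)}\geq q\,\Wh^{(m)}\Wh^{(n)}$ for $m,n\geq1$. Also $\Wh^{(1)}\geq1$, so all these numbers are positive. Fekete's lemma and Lemma~\ref{lem:radius} give
\begin{equation}\label{eq:fekete}
(\Wh^{(\ell)})^{1/\ell}\longrightarrow\hat c .
\end{equation}

Put $r_\ell=\Wh^{(\ell-1)}/\Wh^{(\ell)}$ and take $\ell\geq4$. An \emph{ear} is a triple of consecutive boundary edges that are three sides of a tile, whose path hangs from the leftmost vertex. Removing an ear at a given position is a bijection onto the $\partial$-simple maps of half-perimeter $\ell-1$. So under $\Ph^{(\ell)}$ a given triple is an ear with probability $qr_\ell$. Likewise, two given disjoint triples are both ears with probability $q^2r_\ell r_{\ell-1}$. A triple shares an edge with five triples, itself included. The number $N$ of ears therefore satisfies
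\[
(2\ell q r_\ell)^2=\EE[N]^2\leq\EE[N^2]\leq 5\cdot2\ell qr_\ell+(2\ell q)^2r_\ell r_{\ell-1}.
\]
With $K=5/(2q)$, this reads
\begin{equation}\label{eq:kesten}
r_\ell\leq r_{\ell-1}+K/\ell .
\end{equation}

Fix $\delta>0$ and let $\ell,\ell'\to\infty$ with $\ell'/\ell\to1+\delta$. By \eqref{eq:fekete}, the geometric mean of $r_{\ell+1},\dots,r_{\ell'}$ tends to $1/\hat c$. By \eqref{eq:kesten}, this mean lies between $r_{\ell'}-K\delta-o(1)$ and $r_\ell+K\delta+o(1)$. Either one of $\ell,\ell'$ can be made to run through all large integers, so every limit point of $(r_\ell)$ is within $K\delta$ of $1/\hat c$. Now let $\delta\to0$.
\end{proof}

\section{The half-plane map with a simple boundary}

\subsection{The law of one step}
By Proposition~\ref{prop:ratio}, the probability of the pattern $\omega$ in \eqref{eq:finite} converges to
\[
\pi(\omega)=w(\omega)\,\hat c^{\,\Delta(\omega)} .
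\]
We must show that no mass is lost in this limit.

\begin{proposition}\label{prop:step}
The measure $\pi$ is a probability measure, and for $s\in[0,1)$,
\begin{equation}\label{eq:main}
\sum_\omega\pi(\omega)\,\sigma(s)^{G_r}=1-\frac{\theta\,(1-\sigma(s))^2}{(1-s)\,F(s)} .
\end{equation}
Moreover,
\begin{equation}\label{eq:moments}
\pi(G_r>0)=\frac1{\hat c},\qquad \EE_\pi[G_r]=\gulp,\qquad \EE_\pi[E]=\sum_{k\geq0}(2k+1)\nu(k).
\end{equation}
\end{proposition}

The end pieces $C_0$ and $C_E$ are counted by erasing loops once more. Let $A_{a,j}$ be the total weight of the maps of perimeter $a+j$ whose first $j$ contour steps are self-avoiding. By reflection, ``first'' may be replaced by ``last''.

\begin{lemma}\label{lem:erase}
For $a\geq0$ and $s\in[0,1]$,
\[
H_a(s):=t^a\sum_{j\geq0}A_{a,j}\,(y\sigma(s))^j=\frac1{F(s)}\sum_{i\geq0}\PP(X=a+i)\,s^i .
\]
\end{lemma}

\begin{proof}
In a map of perimeter $a+i$, erase the loops from the first $i$ contour steps, always jumping to the last visit up to time $i$. This leaves a map counted by $A_{a,j}$ for some $j$, together with one arbitrary hanging map at each of the $j+1$ vertices of its self-avoiding path. Hanging these maps back is the inverse operation. Giving a weight $ts$ to each of the $i$ steps, we get
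\[
t^{-a}\,\Wc\sum_{i\geq0}\PP(X=a+i)s^i=\sum_{j\geq0}A_{a,j}\,(ts)^j\,(\Wc F(s))^{j+1},
\]
which is the claim because $ts\,\Wc F(s)=y\sigma$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
We have $q_{k+1}=\nu(k)t^{2k}$ and $\hat c^{\,\Delta}=y^{G_l+G_r-(E-1)}$. By \eqref{eq:degree}, the weight of a pattern factorizes as
\[
\pi(\omega)=\nu(k)\cdot t^ay^{G_l}w(C_0)\cdot\prod_{0<i<E}\frac{t^{n_i}w(C_i)}{\Wc}\cdot t^by^{G_r}w(C_E).
\]
Use a variable $x$ to mark the contribution of each piece to \eqref{eq:degree}. Each middle piece then has generating function $\sigma(x)$. By Lemma~\ref{lem:erase}, each end piece has generating function
\[
\sum_{a\geq0}H_a(1)x^a=\sum_{a\geq0}\PP(X+1>a)\,x^a=\frac{1-\sigma(x)}{1-x}.
\]
Summing over the number of middle pieces cancels these numerators. For instance,
\[
\sum_\omega\pi(\omega)E=\sum_{k\geq0}\nu(k)\,[x^{2k}]\Big(\frac{1-\sigma(x)}{1-x}\Big)^2\sum_{E\geq1}E\,\sigma(x)^{E-1}
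=\sum_{k\geq0}\nu(k)\,[x^{2k}]\frac1{(1-x)^2},
\]
which is the last formula in \eqref{eq:moments}. In the same way, $C_0,\dots,C_{E-1}$ together have generating function $1/(1-x)$, so
\begin{equation}\label{eq:sum}
\sum_\omega\pi(\omega)\,\sigma(s)^{G_r}=\sum_{k\geq0}\nu(k)\sum_{b=0}^{2k}H_b(s)
=\frac1{F(s)}\sum_{i\geq0}s^i\sum_{k\geq0}\nu(k)\,\PP(i\leq X\leq i+2k).
\end{equation}

Deleting the root edge of a general map gives Tutte's equation
\[
W^{(\ell)}=\sum_{k\geq0}q_{k+1}W^{(\ell+k)}+\sum_{\ell_1+\ell_2=\ell-1}W^{(\ell_1)}W^{(\ell_2)}\qquad(\ell\geq1).
\]
If $X'$ is an independent copy of $X$, it says that for all $n\geq1$,
\[
\PP(X=n)=\sum_{k\geq0}\nu(k)\,\PP(X=n+2k)+\theta\,\PP(X+X'+2=n).
\]
Sum this over $n>i$ and use $\sum_{k\geq0}\nu(k)=1-2\theta$. We obtain
\begin{align*}
\sum_{k\geq0}\nu(k)\,\PP(i\leq X\leq i+2k)&=(1-2\theta)\,\PP(X\geq i)-\PP(X>i)+\theta\,\PP(X+X'+2>i)\\
&=\PP(X=i)-2\theta\,\PP(X+1>i)+\theta\,\PP(X+X'+2>i).
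\end{align*}
The generating function of this sequence is
\[
F(s)-2\theta\,\frac{1-\sigma}{1-s}+\theta\,\frac{1-\sigma^2}{1-s}=F(s)-\theta\,\frac{(1-\sigma)^2}{1-s},
\]
and \eqref{eq:main} follows from \eqref{eq:sum}.

Letting $s\uparrow1$ in \eqref{eq:main} and using \eqref{eq:crit} shows that $\pi$ has mass one. Taking $s=0$ gives $\pi(G_r>0)=\theta/F(0)=1/\hat c$. Finally, in $(0,\infty]$,
\[
\EE_\pi[G_r]=\lim_{s\uparrow1}\frac{1-\EE_\pi[\sigma^{G_r}]}{1-\sigma}=\theta\lim_{s\uparrow1}\frac{1-\sigma}{1-s}=\theta\,\EE[X+1]=\gulp. \qedhere
\]
\end{proof}

\subsection{Local limit}
We now iterate the peeling, each step taking place in the remainder left by the previous one.

\algo{$\mathcal A_{\mathrm{list}}$}{Keep a list of vertices, which initially contains the origin. After each step, append the unlisted vertices of the pattern in some fixed order. Always peel the boundary edge immediately to the left of the first listed vertex that still belongs to the remainder.}

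The rule is well defined, because $x_0,\dots,x_E$ belong to the new remainder, and every listed vertex of the remainder lies on its boundary.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Start from a bi-infinite boundary line, and assemble i.i.d.\ patterns $\omega_1,\omega_2,\dots$ of law $\pi$ above it, at the places prescribed by $\mathcal A_{\mathrm{list}}$. A step with $G_r>0$ removes the targeted vertex from the remainder. There are almost surely infinitely many such steps, so every listed vertex is eventually removed. Once a vertex is removed, all its edges and inner faces have been revealed and its neighbors are listed. By induction on $r$, the ball of radius $r$ is almost surely determined by finitely many patterns. We thus obtain a locally finite map with an infinite simple boundary and finite inner faces. Call its law $\Ph^{(\infty)}$.

Fix $r$ and $\varepsilon>0$. There are an integer $n$ and a finite set of sequences $(\omega_1,\dots,\omega_n)$, of $\pi^{\otimes n}$-mass at least $1-\varepsilon$, each of which determines the ball of radius $r$. For large $\ell$, each of them determines the same ball in a map of perimeter $2\ell$. Its probability under $\Ph^{(\ell)}$ tends to $\prod_i\pi(\omega_i)$, by \eqref{eq:finite} and Proposition~\ref{prop:ratio}. Hence $\Ph^{(\ell)}\to\Ph^{(\infty)}$ locally.

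For fixed $\omega$ the operation $\map'\mapsto\omega\oplus\map'$ is continuous, so we may pass to the limit in \eqref{eq:finite}. Since $\pi$ has mass one, we obtain the \emph{spatial Markov property}:
\begin{equation}\label{eq:markov}
\begin{minipage}{0.84\linewidth}\itshape
Under $\Ph^{(\infty)}$, peeling any prescribed boundary edge gives a pattern of law $\pi$ and an independent remainder of law $\Ph^{(\infty)}$.
\end{minipage}
\end{equation}
In particular, the successive remainders under $\mathcal A_{\mathrm{list}}$ are connected. Each contains all but finitely many vertices, and they eventually avoid any given finite set. So the map is one-ended.
\end{proof}

\subsection{The core of the half-plane map with a general boundary}
The next result will carry Theorem~\ref{thm:perco} from $\Ph^{(\infty)}$ over to $\PP^{(\infty)}$. It is proved differently in \cite{BC}, and goes back to \cite{CM15} for quadrangulations.

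Index the contour of a half-plane map $\Map$ by $\mathbb Z$, the root edge being the step $[0,1]$. Let $I$ be the event that no loop contains this step. On $I$, erasing the loops on both sides of the root edge leaves a $\partial$-simple half-plane map $\Core(\Map)$. The maps that hang from it are finite, since $\Map$ is one-ended.

\begin{proposition}\label{prop:core}
Suppose that $\gulp<\infty$. Under $\PP^{(\infty)}$, almost surely some contour step lies in no loop. Conditionally on $I$, the map $\Core(\Map)$ has law $\Ph^{(\infty)}$.
\end{proposition}

\begin{proof}
A given interval of length $2k$ is a loop with probability $\lim_\ell W^{(k)}W^{(\ell-k)}/W^{(\ell)}=W^{(k)}c^{-k}$. The expected number of loops containing time $0$, counting the trivial loop $[0,0]$, is therefore $\Wc\,\EE[X+1]<\infty$. Two loops that meet are nested or are based at the same vertex, so their union is a loop. Hence there is a largest loop $[i,j]$ containing $0$, and the step $[j,j+1]$ lies in no loop. As $\PP^{(\infty)}$ inherits from $\PP^{(\ell)}$ the invariance under shifts of the root, we also get $\PP^{(\infty)}(I)>0$.

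By (F3) we can couple maps $\Map_\ell$ of law $\PP^{(\ell)}$ so that $\Map_\ell\to\Map$ almost surely. Let $2N_\ell$ be the perimeter of $\Core(\Map_\ell)$. Each corner at a vertex of $\Map$ belongs to a finite face or is visited by the contour at a finite time. So for large $\ell$, the contour of $\Map_\ell$ visits that vertex at exactly the same times, counted on both sides of the root. It follows that on $I$ we have $N_\ell\to\infty$ and $\Core(\Map_\ell)\to\Core(\Map)$, while outside $I$ the sequence $N_\ell$ is bounded.

The core decomposition shows that given $N_\ell$, the core of $\Map_\ell$ has law $\Ph^{(N_\ell)}$. For a bounded continuous function $\Phi$, this gives
\[
\EE\big[\Phi(\Core(\Map_\ell))\,\mathbf 1_{N_\ell>L}\big]=\EE\big[\Ph^{(N_\ell)}(\Phi)\,\mathbf 1_{N_\ell>L}\big].
\]
Let $\ell\to\infty$ and then $L\to\infty$. By Theorem~\ref{thm:local} we get $\EE[\Phi(\Core(\Map))\mathbf 1_I]=\PP(I)\,\Ph^{(\infty)}(\Phi)$.
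\end{proof}

\section{Application to percolation}

We work under $\Ph^{(\infty)}$ with $p\in(0,1)$. Let $\Theta$ be the probability, averaged over the map, that the black cluster of the root is infinite. The root means the origin for bond percolation, the origin conditioned to be black for site percolation, and the inner face along the root edge for face percolation.

We explore the map by peeling, and inspect a color only when the algorithm asks for it. By \eqref{eq:markov}, the successive patterns are i.i.d.\ of law $\pi$. Given the past, the remainder has law $\Ph^{(\infty)}$ and the uninspected colors are i.i.d. We use the fact that a non-constant random walk whose steps have a mean in $[-\infty,0]$ almost surely leaves $\mathbb Z_{>0}$. If the mean is positive, then with positive probability the walk started from $1$ stays in $\mathbb Z_{>0}$ and tends to infinity.

\subsection{Site and bond percolation}

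\begin{proposition}\label{prop:sitebond}
For site percolation, $\Theta>0$ if and only if $(1-p)\,\hat c\,\gulp<1$. For bond percolation, $\Theta>0$ if and only if $(1-p)\,\gulp<p$.
\end{proposition}

\begin{proof}
We maintain a segment $S$ of consecutive boundary vertices of the remainder, initially reduced to the origin. In the site model the vertices of $S$ are black, and in the bond model the boundary edges between them are black. At the start of each round, no other color in the remainder has been inspected. The rounds are as follows.

\algo{$\mathcal A_{\mathrm{site}}$}{Inspect the boundary vertex $v$ immediately to the left of $S$. If it is black, add it to $S$. If it is white, peel the edge immediately to the left of $v$, and repeat until a step with $G_r>0$ occurs. That step swallows $v$ and the next $G_r-1$ boundary vertices.}

\algo{$\mathcal A_{\mathrm{bond}}$}{Inspect the boundary edge immediately to the left of $S$. If it is black, add its left endpoint to $S$. If it is white, peel it. This swallows $G_r$ boundary vertices, starting with the leftmost vertex of $S$.}

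Swallowed vertices are removed from $S$, and we stop when $S$ is empty. Until then, $|S|$ follows a random walk started from $1$. Its step is $+1$ with probability $p$. Otherwise it is $1-G_r$, with $G_r$ conditioned to be positive, in the site model, and $-G_r$ in the bond model. By \eqref{eq:moments}, the mean steps are respectively
\[
1-(1-p)\,\hat c\,\gulp\qquad\text{and}\qquad p-(1-p)\,\gulp .
\]
The set $S$ always lies in the cluster of the origin, so a positive mean implies $\Theta>0$.

Suppose now that the mean is not positive, so that the exploration stops almost surely. Every peeled edge is white or has a white endpoint, and deleting it changes no black cluster. Each discarded map $C_i$ is finite and attached by one vertex, so an infinite self-avoiding path started in the new remainder never enters it. Therefore, as long as $S$ is non-empty, the cluster of the origin is infinite if and only if $S$ belongs to an infinite cluster of the remainder.

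At the last step, $S$ is contained in $C_E$ and does not contain $x_E$. The cluster can then be infinite only if it reaches $x_E$ and $x_E$ lies in an infinite cluster of the last remainder. In the site model, no color of that remainder has been inspected, so $\Theta\leq p\,\Theta$. In the bond model, one of the $D$ edges of $C_E$ at $x_E$ must be black. These edges are uninspected and lie outside the remainder, so $\Theta\leq\big(1-\EE[(1-p)^D]\big)\,\Theta$. In both cases $\Theta=0$.
\end{proof}

\subsection{Face percolation}

\begin{proposition}\label{prop:face}
Suppose that $\gulp<\infty$. For face percolation, $\Theta>0$ if and only if $p\,(2\gulp+1)>\gulp+1$.
\end{proposition}

\begin{proof}
The $\nu$-walk oscillates and the negative part of its steps is integrable, so $\nu$ is centered. Thus $\sum_{k\in\mathbb Z}(2k+1)\nu(k)=1$, and \eqref{eq:moments} gives $\EE_\pi[E]=2\gulp+1$. This time $S$ is a segment of boundary edges, initially reduced to the root edge.

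\algo{$\mathcal A_{\mathrm{face}}$}{Peel the leftmost edge of $S$ and inspect the revealed face $\face$. Remove from $S$ the edges that are not in the new remainder. If $\face$ is black, add the $E$ exposed edges to $S$. Stop when $S$ is empty.}

The maps $C_i$ share no edge with the new remainder, so a path of faces can cross into it only from $\face$, through an exposed edge. By induction, a face of the remainder belongs to the root cluster if and only if it is joined to a face along $S$ by a black path of faces of the remainder. In particular, every black face $\face$ belongs to the root cluster, and this cluster is finite if the exploration stops.

Let $\epsilon$ be the indicator that $\face$ is black, which is independent of the pattern. The size of $S$ evolves by
\[
|S|\longmapsto(|S|-1-G_r)^++\epsilon E .
\]
It therefore dominates the random walk with steps $\epsilon E-1-G_r$, whose mean is $p(2\gulp+1)-1-\gulp$. If this mean is positive, then $|S|\to\infty$ with positive probability, so $\Theta>0$.

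Otherwise, from any state a step with $1+G_r\geq|S|$ occurs almost surely, because until then $|S|$ follows the walk and stays positive. At each such step the face is white with probability $1-p$, and then $S$ becomes empty. So the exploration stops almost surely and $\Theta=0$.
\end{proof}

\subsection{Almost sure thresholds}

\begin{proof}[Proof of Theorem~\ref{thm:perco}]
Fix one of the three models and $p\in(0,1)$. On a given map, an infinite black cluster exists with probability $0$ or $1$ by Kolmogorov's law. In the second case we say that the map \emph{percolates}. A $\partial$-simple half-plane map is connected and locally finite, and so is the adjacency graph of its inner faces. By forcing a finite path to be black, we see that it percolates if and only if its root cluster is infinite with positive probability. Hence $\Ph^{(\infty)}(\text{the map percolates})>0$ if and only if $\Theta>0$.

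A peeling step discards only a finite part of the map, so a map percolates if and only if its remainder does. By \eqref{eq:markov}, this event is independent of the first $n$ patterns of $\mathcal A_{\mathrm{list}}$, for every $n$. These patterns together determine the map, so the event has probability $0$ or $1$.

By Propositions~\ref{prop:sitebond} and~\ref{prop:face}, the map thus almost surely percolates if $p>p_c$ and almost surely does not if $p\leq p_c$, where
\[
p_{c,\mathrm{site}}=1-\frac1{\hat c\,\gulp},\qquad p_{c,\mathrm{bond}}=\frac{\gulp}{\gulp+1},\qquad p_{c,\mathrm{face}}=\frac{\gulp+1}{2\gulp+1}.
\]
By \eqref{eq:dict} these are the announced values. Applying this to $p=p_c$ and to all rational $p$, and using monotonicity in $p$, proves the theorem under $\Ph^{(\infty)}$.

Now let $\Map$ have law $\PP^{(\infty)}$. On the event $I$, it consists of its core and of finite hanging maps. An infinite self-avoiding path of vertices or of inner faces eventually stays in the core, so $\Map$ percolates if and only if its core does. By Proposition~\ref{prop:core}, the conclusion of the theorem holds almost surely on $I$. That conclusion does not depend on the root, and $\PP^{(\infty)}$ is invariant under shifts of the root, so it also holds almost surely on each shift of $I$. By Proposition~\ref{prop:core} again, these countably many events cover an event of probability one.
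\end{proof}

\begin{remark}
Proposition~\ref{prop:sitebond} and the zero-one law above do not require $\gulp<\infty$. So when $\gulp=\infty$, the site and bond thresholds under $\Ph^{(\infty)}$ are almost surely equal to $1$. This settles two of the three cases of the question raised in \cite[Section 6]{BC}. We do not treat face percolation in that phase.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ang03} O.~Angel, \emph{Growth and percolation on the uniform infinite planar triangulation}, Geom. Funct. Anal. 13 (2003), 935--974.

\bibitem{Ang05} O.~Angel, \emph{Scaling of percolation on infinite planar maps, I}, arXiv:math/0501006.

\bibitem{AC15} O.~Angel and N.~Curien, \emph{Percolations on random maps I: half-plane models}, Ann. Inst. H. Poincar\'e Probab. Statist. 51 (2015), 405--431.

\bibitem{AR15} O.~Angel and G.~Ray, \emph{Classification of half-planar maps}, Ann. Probab. 43 (2015), 1315--1349.

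\bibitem{BIPZ78} E.~Br\'ezin, C.~Itzykson, G.~Parisi and J.-B.~Zuber, \emph{Planar diagrams}, Comm. Math. Phys. 59 (1978), 35--51.

\bibitem{Bud16} T.~Budd, \emph{The peeling process of infinite Boltzmann planar maps}, Electron. J. Combin. 23 (2016), P1.28.

\bibitem{BC} T.~Budd and N.~Curien, \emph{Simple peeling of planar maps with application to site percolation}, Canad. J. Math. 74 (2022); arXiv:1909.10217.

\bibitem{Cur23} N.~Curien, \emph{Peeling random planar maps}, Lecture Notes in Math. 2335, Springer, 2023.

\bibitem{CM15} N.~Curien and G.~Miermont, \emph{Uniform infinite planar quadrangulations with a boundary}, Random Structures Algorithms 47 (2015), 30--58.

\bibitem{CR20} N.~Curien and L.~Richier, \emph{Duality of random planar maps via percolation}, Ann. Inst. Fourier 70 (2020); arXiv:1802.01576.

\bibitem{Kes63} H.~Kesten, \emph{On the number of self-avoiding walks}, J. Math. Phys. 4 (1963), 960--969.

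\bibitem{MS93} N.~Madras and G.~Slade, \emph{The self-avoiding walk}, Birkh\"auser, 1993.

\bibitem{Ric15} L.~Richier, \emph{Universal aspects of critical percolation on random half-planar maps}, Electron. J. Probab. 20 (2015); arXiv:1412.7696.

\bibitem{Ric18} L.~Richier, \emph{Limits of the boundary of random planar maps}, Probab. Theory Related Fields 172 (2018); arXiv:1704.01950.

\end{thebibliography}

\end{document}
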